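\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cpw}{C_{\mathrm{pw}}}
\newcommand{\etw}{\epsilon_{\mathrm{tw}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Stability of Laguerre cells by sorting]{Quantitative stability of Laguerre cells by sorting the dual variables}
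\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bansil and Kitagawa that the Laguerre cells in a semi-discrete optimal transport problem with $N$ target points are stable in measure under changes of the target masses. Once the target points are sorted by the change in their dual variables, mass can only move toward smaller labels, and the theorem follows by computing the mean label. The hypotheses are unchanged, and the constant improves from $4N$ to the optimal value $N-1$. The same sorting shortens the proofs of quantitative invertibility of the cell mass map and of uniform stability of dual potentials. Together with a convexity argument, it also gives Lipschitz stability of the cells in Hausdorff distance under Loeper's condition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Semi-discrete optimal transport}

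Fix a compact set $X\subset\R^n$, an absolutely continuous probability measure $\mu$ on $X$, a set $Y=\{y_1,\ldots,y_N\}\subset\R^n$ with $N\geq 2$, and a cost $c:X\times Y\to\R$. Each vector $\lambda$ in the simplex
\begin{align*}
\Lambda:=\Big\{\lambda\in\R^N\ \Big|\ \lambda^i\geq 0,\ \sum_{i=1}^N\lambda^i=1\Big\}
\end{align*}
determines a target measure $\nu_\lambda:=\sum_i\lambda^i\delta_{y_i}$. The \emph{semi-discrete optimal transport problem} asks for a map $T:X\to Y$ that pushes $\mu$ forward to $\nu_\lambda$ at the least total cost $\int_X c(x,T(x))\,d\mu$. Its solution divides $X$ into $N$ cells, one for each target point.

The main theorem of Bansil and Kitagawa \cite{BK} bounds the mass that changes cells when $\lambda$ is perturbed. The purpose of this paper is to prove that theorem directly from the definition of the cells. We then use the same idea to revisit the other estimates of \cite{BK}.

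We largely keep the notation of \cite{BK}. Coordinates carry superscripts, $\norm{\cdot}$ and $\norm{\cdot}_1$ are the Euclidean and $\ell^1$ norms, and $\one=(1,\ldots,1)$. We write $\Leb$ for Lebesgue measure, $\Haus^{n-1}$ for Hausdorff measure, and $d_\Haus$ for Hausdorff distance. We also abbreviate $c_i:=c(\cdot,y_i)$ and $\osc v:=\max_iv^i-\min_iv^i$.

\subsection{Statement of results}

As in \cite{BK}, the standing hypotheses on the cost are
\begin{align}
c_i&\in C^2(X)\quad\text{for all } i,\label{Reg}\tag{Reg}\\
\nabla c_i(x)&\neq\nabla c_j(x)\quad\text{for all }x\in X\text{ and } i\neq j.\label{Twist}\tag{Twist}
\end{align}
Here $C^k(X)$ consists of restrictions of $C^k$ functions defined near $X$.

\begin{defin}
For $\psi\in\R^N$, the \emph{dual potential} is $\psi^{c^*}:=-\min_j(c_j+\psi^j)$, and the \emph{Laguerre cells} are
\begin{align*}
\Lag_i(\psi):=\{x\in X\mid c_i(x)+\psi^i\leq c_j(x)+\psi^j\text{ for all }j\}.
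\end{align*}
Their masses $G^i(\psi):=\mu(\Lag_i(\psi))$ form the vector $G(\psi)$. An \emph{optimal dual vector} for $\nu_\lambda$ is a maximizer of
\begin{align}\label{eqn: dual}
\psi\mapsto-\int_X\psi^{c^*}d\mu-\inner{\psi}{\lambda}.
\end{align}
For Borel sets $A$ and $B$ we put $\Delta_\mu(A,B):=\mu(A\setminus B)+\mu(B\setminus A)$.
\end{defin}

The following is the main theorem. It is proved in \cite{BK} with $4N$ in place of $N-1$.

\begin{thm}\label{thm: main}
Assume \eqref{Reg} and \eqref{Twist}, and let $\mu$ be absolutely continuous. For any $\lambda_1,\lambda_2\in\Lambda$ and any optimal dual vectors $\psi_1$ for $\nu_{\lambda_1}$ and $\psi_2$ for $\nu_{\lambda_2}$,
\begin{align}\label{eqn: main}
\sum_{i=1}^N\Delta_\mu(\Lag_i(\psi_1),\Lag_i(\psi_2))\leq(N-1)\norm{\lambda_1-\lambda_2}_1.
\end{align}
\end{thm}

Masses are allowed to vanish, and $\spt\mu$ may be disconnected. The constant is optimal for every $N$, see Remark \ref{rmk: sharp}.

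The remaining results are complements and play no part in the proof of Theorem \ref{thm: main}. The first concerns the inverse of $G$.

\begin{defin}
Let $1\leq q<\infty$. The measure $\mu$ satisfies a \emph{$(q,1)$-PW (Poincar\'e--Wirtinger) inequality} with constant $\Cpw$ if
\begin{align*}
\Big\lVert f-\int_Xf\,d\mu\Big\rVert_{L^q(\mu)}\leq\Cpw\norm{\nabla f}_{L^1(\mu)}\quad\text{for all }f\in C^1(X).
\end{align*}
We also set $C_\nabla:=\max_{i}\max_{X}\norm{\nabla c_i}$ and
\begin{align*}
\Adm:=\{\psi\in\R^N\mid\Lag_i(\psi)\cap\spt\mu\neq\emptyset\text{ for all }i\}.
\end{align*}
\end{defin}

Since $\spt\mu$ is compact, $\Adm$ is closed. In particular it contains the closure of the set $\mathcal{K}^0$ of vectors whose cells all have positive mass.

\begin{thm}\label{thm: inverse}
Assume \eqref{Reg} and \eqref{Twist}, and let $\mu$ satisfy a $(q,1)$-PW inequality.
\begin{enumerate}
\item If $\psi_l,\psi_0\in\Adm$ and $G(\psi_l)\to G(\psi_0)$ as $l\to\infty$, then $\osc(\psi_l-\psi_0)\to0$.
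\item If $q>1$, $\psi_1,\psi_2\in\Adm$, and $\epsilon:=\max(\min_jG^j(\psi_1),\min_jG^j(\psi_2))>0$, then
\begin{align}\label{eqn: inverse}
\osc(\psi_1-\psi_2)\leq\frac{2q(N-1)C_\nabla\Cpw}{(q-1)\epsilon^{1/q}}\norm{G(\psi_1)-G(\psi_2)}_1.
\end{align}
\end{enumerate}
\end{thm}

\begin{rmk}
A vector $v$ orthogonal to $\one$ satisfies $\norm{v}=\min_r\norm{v-r\one}\leq\frac12\sqrt N\osc v$. So when $\inner{\psi_1-\psi_2}{\one}=0$, estimate \eqref{eqn: inverse} gives
\begin{align*}
\norm{\psi_1-\psi_2}\leq\frac{qN(N-1)C_\nabla\Cpw}{(q-1)\epsilon^{1/q}}\norm{G(\psi_1)-G(\psi_2)}.
\end{align*}
This is the invertibility estimate of \cite{BK}, with $N(N-1)$ in place of $N^4/4$ and with no differentiability assumption on $G$. That estimate is stated for vectors in $\R^N$, but its proof takes place in $\overline{\mathcal{K}^0}\subset\Adm$. Some such restriction is needed, because the dual variable of an empty cell can be raised arbitrarily without changing $G$.
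\end{rmk}

For stability in Hausdorff distance we use the condition of Loeper \cite{Loeper}, in the form adopted in \cite{KMT,BK}.

\begin{defin}
The cost satisfies (QC) if for each $i$ there are a convex set $X_i\subset\R^n$ and a $C^2$ diffeomorphism $\exp_i^c:X_i\to X$ such that, for every $j$, the function $(c_i-c_j)\circ\exp^c_i$ has convex sublevel sets. We let $C_{\exp}$ be a common Lipschitz constant of the maps $\exp_i^c$ and their inverses, and set $\etw:=\min_{i\neq j}\min_X\norm{\nabla c_i-\nabla c_j}$.
\end{defin}

\begin{thm}\label{thm: hausdorff}
Assume \eqref{Reg}, \eqref{Twist}, and \textup{(QC)}. If $\Leb(\Lag_i(\psi_1))>0$ and $\Lag_i(\psi_2)\neq\emptyset$, then
\begin{align*}
d_\Haus(\Lag_i(\psi_1),\Lag_i(\psi_2))\leq\frac{C_0\osc(\psi_1-\psi_2)}{\Leb(\Lag_i(\psi_1))},
\end{align*}
where $C_0:=4C_{\exp}^{2n+2}\diam(X)\Haus^{n-1}(\partial X)/\etw$.
\end{thm}

The corresponding bound in \cite[Section 5]{BK} is H\"older with exponent $1/n$. A Lipschitz bound is obtained there for the inner product cost and left open for general costs satisfying (QC).

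\begin{cor}\label{cor: hausdorff}
Assume \eqref{Reg}, \eqref{Twist}, and \textup{(QC)}, and let $\mu=\rho\,dx$ satisfy a $(q,1)$-PW inequality, with $\rho$ bounded.
\begin{enumerate}
\item In the setting of Theorem \ref{thm: inverse} (1), $d_\Haus(\Lag_i(\psi_l),\Lag_i(\psi_0))\to0$ for each $i$ such that $\Leb(\Lag_i(\psi_0))>0$.
\item In the setting of Theorem \ref{thm: inverse} (2), with $\lambda_1=G(\psi_1)$ and $\lambda_2=G(\psi_2)$, we have for each $i$
\begin{align*}
d_\Haus(\Lag_i(\psi_1),\Lag_i(\psi_2))\leq\frac{2q(N-1)C_0C_\nabla\Cpw\norm{\rho}_{L^\infty}}{(q-1)\epsilon^{1/q}\max(\lambda_1^i,\lambda_2^i)}\norm{\lambda_1-\lambda_2}_1.
\end{align*}
\end{enumerate}
\end{cor}

The last result goes in the opposite direction, from cells to potentials.

\begin{thm}\label{thm: uniform}
Let $X$ be connected and let each $c_i$ be $M$-Lipschitz on $X$. If all cells of $\psi_1$ and $\psi_2$ are nonempty and $\inner{\psi_1-\psi_2}{\one}=0$, then
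\begin{align*}
\norm{\psi_1^{c^*}-\psi_2^{c^*}}_{C^0(X)}\leq 2M\sum_{i=1}^Nd_\Haus(\Lag_i(\psi_1),\Lag_i(\psi_2)).
\end{align*}
\end{thm}

Under (QC), any two points $x,x'\in X$ are joined in $X$ by a curve of length at most $C_{\exp}^2\norm{x-x'}$, so the theorem applies with $M=C_\nabla C_{\exp}^2$. The Cauchy--Schwarz inequality then gives the uniform estimate of \cite{BK}, with $\sqrt N$ in place of $N^4$ and with no dependence on the volumes of the cells.

\subsection{Outline of the paper}

Section \ref{sec: main} contains the entire proof of Theorem \ref{thm: main}. In Section \ref{sec: inverse} we apply the sorting to level sets of the difference of two potentials and obtain Theorem \ref{thm: inverse}. Theorem \ref{thm: hausdorff} and Corollary \ref{cor: hausdorff} are proved in Section \ref{sec: hausdorff}, and Theorem \ref{thm: uniform} in Section \ref{sec: uniform}.

\subsection{Literature analysis}

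The closest earlier argument, and the only proof of the main theorem in this generality that we know of, is the original one in \cite[Section 2]{BK}. It passes to optimal transport with storage fees and uses the existence, uniqueness, and duality theory of that problem. The mass exchanged between cells is recorded in a directed graph. Rearrangements of mass along cycles and paths show that the graph is acyclic and identify the saturated capacity constraints. The effect of changing one capacity is then bounded using the cuts of a topological ordering, and an induction changes the capacities one at a time.

The idea that the exchanged mass flows in one direction along some ordering is thus due to \cite{BK}, as is the example showing sharpness. Our observation is that such an ordering can be read off from $\psi_2-\psi_1$, and that one integration then treats an arbitrary perturbation. This removes the auxiliary problem, the graph, the rearrangements, the appeal to uniqueness, and the induction. The pointwise comparison we use is an elementary case of the monotonicity of minimizers studied by Topkis \cite{Topkis}.

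Among related results, \cite[Theorem 3.4]{HHKSM} gives total variation stability of optimal plans between finite spaces, by means of a perturbation bound for linear programs. Stability of semi-discrete maps for the quadratic cost is derived from entropic regularization in \cite{DNP}. For the quadratic cost and general targets there are H\"older estimates in Wasserstein distance, see \cite{DM,Ford} and the references there. These two kinds of estimates for the quadratic cost require more of the source than absolute continuity.

The later sections also borrow known ideas. The use of a PW inequality as an isoperimetric inequality in semi-discrete transport comes from Kitagawa, M\'erigot, and Thibert \cite{KMT}, and the role of $q>1$ was identified in \cite{BK}. We replace their spectral estimates on $DG$ by the classical method of differential inequalities for distribution functions, see \cite{Mazya}. In Section \ref{sec: hausdorff} we contract a convex set toward an interior point, as in Robinson's error bound for convex inequalities \cite{Robinson}.

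\section{$\mu$-symmetric stability of Laguerre cells}\label{sec: main}

In this section we assume only \eqref{Reg}, \eqref{Twist}, and absolute continuity of $\mu$. We need two standard facts, which are part of the setup in \cite{BK}. We include their proof for completeness.

\begin{lem}\label{lem: standard}
For every $\psi\in\R^N$, distinct cells of $\psi$ meet in a $\mu$-null set. If $\psi$ is an optimal dual vector for $\nu_\lambda$, then $G(\psi)=\lambda$.
\end{lem}

\begin{proof}
For $i\neq j$, the set $\Lag_i(\psi)\cap\Lag_j(\psi)$ lies in a level set of $c_i-c_j$. By \eqref{Twist} this level set is a $C^1$ hypersurface near $X$, so it is $\mu$-null. Hence for $\mu$-a.e.\ $x$ the index minimizing $c_j(x)+\psi^j$ is unique, and stays the same under small changes of $\psi$. By dominated convergence, the $i$th partial derivative of \eqref{eqn: dual} is $G^i(\psi)-\lambda^i$, and it vanishes at a maximizer.
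\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $v:=\psi_2-\psi_1$, and relabel the points of $Y$ so that
\begin{align}\label{eqn: sort}
v^1\leq v^2\leq\cdots\leq v^N.
\end{align}
For $\alpha=1,2$, let $I_\alpha(x)$ be the smallest index minimizing $c_i(x)+\psi_\alpha^i$. By Lemma \ref{lem: standard}, the Borel set $\{I_\alpha=i\}$ agrees with $\Lag_i(\psi_\alpha)$ up to a null set and has mass $\lambda_\alpha^i$.

If $j>i=I_1(x)$, then adding $v^i\leq v^j$ to $c_i(x)+\psi_1^i\leq c_j(x)+\psi_1^j$ gives $c_i(x)+\psi_2^i\leq c_j(x)+\psi_2^j$, so $I_2(x)\neq j$. Therefore
\begin{align}\label{eqn: monotone}
I_2\leq I_1\quad\text{on }X.
\end{align}
Almost every point with $I_1\neq I_2$ leaves one cell and enters one other, and its label drops by at least $1$. Thus
\begin{align*}
\sum_{i=1}^N\Delta_\mu(\Lag_i(\psi_1),\Lag_i(\psi_2))&=2\mu(\{I_1\neq I_2\})\leq2\int_X(I_1-I_2)\,d\mu=\sum_{i=1}^N2i(\lambda_1^i-\lambda_2^i).
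\end{align*}
Since $\sum_i(\lambda_1^i-\lambda_2^i)=0$, we may replace $2i$ by $2i-N-1$ in the last sum. As $\abs{2i-N-1}\leq N-1$, this proves \eqref{eqn: main}.
\end{proof}

\begin{rmk}
Optimality was used only through $G(\psi_\alpha)=\lambda_\alpha$. So the proof also covers the version of \eqref{eqn: main} for minimizers with convex storage fees, given at the end of \cite[Section 2]{BK}.
\end{rmk}

\begin{rmk}\label{rmk: sharp}
The example in \cite[Section 2]{BK} gives equality in \eqref{eqn: main}. Let $\mu$ be uniform on $[0,N]\times[0,1]^{n-1}$, let $y_i=(i,0,\ldots,0)$, and let $c(x,y)=-\inner{x}{y}$. For $\lambda\in\Lambda$, choosing $\psi^{i+1}-\psi^i=N(\lambda^1+\cdots+\lambda^i)$ gives the optimal cells, which are consecutive slabs of widths $N\lambda^i$. Take
\begin{align*}
\lambda_1=\tfrac1N(1,\ldots,1),\qquad\lambda_2=\tfrac1N(0,1,\ldots,1,2).
\end{align*}
Up to a null set, the points that change cells are those with $x^1<N-1$. Both sides of \eqref{eqn: main} therefore equal $2(N-1)/N$.
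\end{rmk}

\section{Quantitative invertibility of $G$}\label{sec: inverse}

In this section we assume in addition that $\mu$ satisfies a $(q,1)$-PW inequality.

\subsection{The difference of two potentials}

Given $\psi_1,\psi_2\in\R^N$, put $\lambda_\alpha:=G(\psi_\alpha)$ and sort $v=\psi_2-\psi_1$ as in \eqref{eqn: sort}. Define
\begin{align*}
u:=\psi_1^{c^*}-\psi_2^{c^*}=\min_j(c_j+\psi_2^j)-\min_j(c_j+\psi_1^j),\qquad m(t):=\mu(\{u>t\}).
\end{align*}
Where one of these two minima is attained at $i$, we can test the other with the same index. This gives
\begin{align}\label{eqn: sandwich}
u\leq v^i\ \text{ on }\Lag_i(\psi_1),\qquad u\geq v^i\ \text{ on }\Lag_i(\psi_2).
\end{align}

\begin{lem}\label{lem: level}
At every point $t$ where $m$ is differentiable,
\begin{align*}
\min(m(t),1-m(t))^{1/q}\leq-4C_\nabla\Cpw\,m'(t).
\end{align*}
\end{lem}

\begin{proof}
The $C^1$ functions $\beta^{-1}\log\sum_je^{-\beta(c_j+\psi^j)}$ converge uniformly to $\psi^{c^*}$ as $\beta\to\infty$, and their gradients are convex combinations of the $-\nabla c_j$. So $u$ is a uniform limit of functions $u_\beta\in C^1(X)$ with $\norm{\nabla u_\beta}\leq2C_\nabla$. For $\theta\in C^1(\R)$, apply the PW inequality to $\theta(u_\beta)$ and let $\beta\to\infty$ to obtain
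\begin{align*}
\Big\lVert\theta(u)-\int_X\theta(u)\,d\mu\Big\rVert_{L^q(\mu)}\leq2C_\nabla\Cpw\int_X\abs{\theta'(u)}\,d\mu.
\end{align*}
For $h>0$, choose $\theta$ equal to $0$ on $(-\infty,t]$ and to $1$ on $[t+h,\infty)$, with $0\leq\theta'\leq(1+h)/h$. The integral on the right is then at most $(1+h)(m(t)-m(t+h))/h$. Letting $h\to0$ gives
\begin{align*}
\norm{\chi_{\{u>t\}}-m(t)}_{L^q(\mu)}\leq-2C_\nabla\Cpw\,m'(t),
\end{align*}
where $\chi$ denotes a characteristic function. The function on the left has absolute value at least $\frac12$ on a set of mass $\min(m(t),1-m(t))$, and the claim follows.
\end{proof}

\subsection{Estimates on the inverse}

\begin{proof}[Proof of Theorem \ref{thm: inverse}]
Let $\psi_1,\psi_2\in\Adm$. By \eqref{eqn: sandwich}, the continuous function $u$ is at most $v^1$ at some point of $\spt\mu$ and at least $v^N$ at some point of $\spt\mu$. Hence $0<m<1$ on $(v^1,v^N)$. Fix $1\leq k<N$ and put $s_\alpha:=\sum_{i>k}\lambda_\alpha^i$. We have $s_2\leq s_1$ by \eqref{eqn: monotone}, and \eqref{eqn: sandwich} gives
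\begin{align}\label{eqn: gap}
s_2\leq m(t)\leq s_1\quad\text{for }v^k<t<v^{k+1}.
\end{align}

(1) If $\lambda_1=\lambda_2$, then $m$ is constant on $(v^k,v^{k+1})$ by \eqref{eqn: gap}. This contradicts Lemma \ref{lem: level} unless the interval is empty. Since $k$ is arbitrary, $G$ is injective on $\Adm/\R\one$. This space is compact, since $\Adm$ is closed and $\osc\psi\leq2\max_i\max_X\abs{c_i}$ when all cells of $\psi$ are nonempty. Also $G$ is continuous, by dominated convergence as in Lemma \ref{lem: standard}. A continuous injection from a compact space into $\R^N$ is a homeomorphism onto its image, which proves (1).

(2) Let $\Phi(s):=\int_0^s\min(r,1-r)^{-1/q}dr$, which is finite on $[0,1]$ because $q>1$. The function $-\Phi\circ m$ is nondecreasing, and by Lemma \ref{lem: level} its derivative is at least $(4C_\nabla\Cpw)^{-1}$ a.e.\ on $(v^1,v^N)$. The increment of a nondecreasing function is at least the integral of its derivative, so \eqref{eqn: gap} yields
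\begin{align*}
\frac{v^{k+1}-v^k}{4C_\nabla\Cpw}\leq\Phi(s_1)-\Phi(s_2)=(s_1-s_2)\int_0^1\min(r_\tau,1-r_\tau)^{-1/q}\,d\tau,
\end{align*}
where $r_\tau:=\tau s_1+(1-\tau)s_2$. If $\epsilon=\min_j\lambda_1^j$, then $\epsilon\leq s_1\leq1-\epsilon$, so $\min(r_\tau,1-r_\tau)\geq\tau\epsilon$. Otherwise $\epsilon=\min_j\lambda_2^j$, and the lower bound is $(1-\tau)\epsilon$. In both cases the last integral is at most $\frac{q}{q-1}\epsilon^{-1/q}$. Since $s_1-s_2\leq\frac12\norm{\lambda_1-\lambda_2}_1$, summing over $k$ gives \eqref{eqn: inverse}.
\end{proof}

\section{Stability in Hausdorff distance}\label{sec: hausdorff}

In this section we assume (QC). The PW inequality is needed only for the corollary.

\begin{proof}[Proof of Theorem \ref{thm: hausdorff}]
Let $v=\psi_2-\psi_1$. We may assume $\osc v>0$, since otherwise the cells coincide. For $j\neq i$ put $f_j:=(c_i-c_j)\circ\exp_i^c$. By (QC), the sets
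\begin{align*}
K_\alpha:=(\exp_i^c)^{-1}(\Lag_i(\psi_\alpha))=\{p\in X_i\mid f_j(p)\leq\psi_\alpha^j-\psi_\alpha^i\text{ for all }j\neq i\}
\end{align*}
are compact and convex. In the interior of $X_i$ we have $\norm{\nabla f_j}\geq\gamma:=\etw/C_{\exp}$. Let $\eta:=2\osc v/\gamma$, and write $B(p,r)$ for a closed ball. We claim that
\begin{align}\label{eqn: inner}
B(p,\eta)\subset K_1\implies p\in K_2,\qquad B(p,\eta)\subset K_2\implies p\in K_1.
\end{align}
Suppose $B(p,\eta)\subset K_1$. The function $z\mapsto f_j(z)-\frac\gamma2\norm{z-p}$ increases in the direction $\nabla f_j$ at every interior point of this ball. Its maximum over the ball is therefore attained at a boundary point $z$, and
\begin{align*}
f_j(p)\leq f_j(z)-\frac{\gamma\eta}{2}\leq\psi_1^j-\psi_1^i-\osc v\leq\psi_2^j-\psi_2^i.
\end{align*}
So $p\in K_2$. The other implication is symmetric.

Now let $B(p_0,r)$ be a largest ball in $K_1$, and put $s:=2\eta/r$. We show that
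\begin{align}\label{eqn: convex hausdorff}
d_\Haus(K_1,K_2)\leq s\diam(X_i).
\end{align}
This is clear if $s>1$. If $s\leq1$, then $B(p_0,r/2)\subset K_1\cap K_2$ by \eqref{eqn: inner}. For $p$ in either set, convexity shows that the same set contains the ball of radius $sr/2=\eta$ about $(1-s)p+sp_0$. By \eqref{eqn: inner} this center lies in the other set, which proves \eqref{eqn: convex hausdorff}.

It remains to bound $r$ from below. For $0<t<r$, the points of $K_1$ at distance $t$ from $\partial K_1$ form the boundary of a convex body contained in $X_i$. Surface area of convex bodies is monotone under inclusion, so the coarea formula gives $\Leb(K_1)\leq r\Haus^{n-1}(\partial X_i)$. Hence
\begin{align*}
d_\Haus(K_1,K_2)\leq\frac{4C_{\exp}\diam(X_i)\Haus^{n-1}(\partial X_i)}{\etw\,\Leb(K_1)}\osc v.
\end{align*}
Under $\exp_i^c$, the Hausdorff distance, diameter, surface area, and volume change by factors of at most $C_{\exp}$, $C_{\exp}$, $C_{\exp}^{n-1}$, and $C_{\exp}^n$ respectively. This gives the stated constant.
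\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: hausdorff}]
Vectors in $\Adm$ have nonempty cells. For (1), apply Theorem \ref{thm: hausdorff} to the pair $\psi_0,\psi_l$ and use Theorem \ref{thm: inverse} (1). For (2), we may assume $\lambda_1^i\geq\lambda_2^i$ by symmetry. Then $\Leb(\Lag_i(\psi_1))\geq\lambda_1^i/\norm{\rho}_{L^\infty}>0$, and we combine Theorem \ref{thm: hausdorff} with \eqref{eqn: inverse}.
\end{proof}

\section{Uniform stability of dual potentials}\label{sec: uniform}

Here we assume only the hypotheses of Theorem \ref{thm: uniform}. We again use $v$, sorted as in \eqref{eqn: sort}, and the function $u$ of Section \ref{sec: inverse}. The inequalities \eqref{eqn: sandwich} depend only on the definition of the cells, so they still hold.

\begin{proof}[Proof of Theorem \ref{thm: uniform}]
We have $v^1\leq u\leq v^N$ by \eqref{eqn: sandwich}, and $v^1\leq0\leq v^N$ because $\inner{v}{\one}=0$. It therefore suffices to bound $v^N-v^1$. Write $h_j:=d_\Haus(\Lag_j(\psi_1),\Lag_j(\psi_2))$.

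Fix $k<N$. The nonempty closed sets $\bigcup_{i\leq k}\Lag_i(\psi_1)$ and $\bigcup_{j>k}\Lag_j(\psi_1)$ cover the connected set $X$, so they share a point $x$. Then $u(x)\leq v^k$, and $x\in\Lag_j(\psi_1)$ for some $j>k$. Choose $x'\in\Lag_j(\psi_2)$ with $\norm{x-x'}\leq h_j$. Since $u(x')\geq v^j$ and $u$ is $2M$-Lipschitz,
\begin{align*}
v^j-v^k\leq u(x')-u(x)\leq2Mh_j.
\end{align*}
Start from $k=1$ and repeat with $j$ in place of $k$ until $N$ is reached. The indices strictly increase, so adding these inequalities gives $v^N-v^1\leq2M\sum_jh_j$.
\end{proof}

\begin{thebibliography}{HHKSM22}

\bibitem[BK22]{BK}
M.~Bansil and J.~Kitagawa, \emph{Quantitative stability in the geometry of semi-discrete optimal transport}, Int. Math. Res. Not. IMRN (2022), no.~10, 7354--7389. arXiv:2002.02022.

\bibitem[DM23]{DM}
A.~Delalande and Q.~M\'erigot, \emph{Quantitative stability of optimal transport maps under variations of the target measure}, Duke Math. J. \textbf{172} (2023), 3321--3357.

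\bibitem[DNP24]{DNP}
V.~Divol, J.~Niles-Weed, and A.-A.~Pooladian, \emph{Tight stability bounds for entropic Brenier maps}, arXiv:2404.02855.

\bibitem[For26]{Ford}
W.~Ford, \emph{Quantitative stability, coercivity and uniqueness of optimal transport plans}, arXiv:2609.35574.

\bibitem[HHKSM22]{HHKSM}
S.~Hundrieser, F.~Heinemann, M.~Klatt, M.~Struleva, and A.~Munk, \emph{Unbalanced Kantorovich--Rubinstein distance, plan, and barycenter on finite spaces: a statistical perspective}, arXiv:2211.08858.

\bibitem[KMT19]{KMT}
J.~Kitagawa, Q.~M\'erigot, and B.~Thibert, \emph{Convergence of a Newton algorithm for semi-discrete optimal transport}, J. Eur. Math. Soc. \textbf{21} (2019), 2603--2651.

\bibitem[Loe09]{Loeper}
G.~Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. \textbf{202} (2009), 241--283.

\bibitem[Maz11]{Mazya}
V.~Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, 2nd ed., Springer, 2011.

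\bibitem[Rob75]{Robinson}
S.~M.~Robinson, \emph{An application of error bounds for convex programming in a linear space}, SIAM J. Control \textbf{13} (1975), 271--273.

\bibitem[Top78]{Topkis}
D.~M.~Topkis, \emph{Minimizing a submodular function on a lattice}, Oper. Res. \textbf{26} (1978), 305--321.

\end{thebibliography}

\end{document}
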